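# Roughness of crystalline surfaces under a curvature restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional crystalline surface whose statistical weight depends on its curvature and on a lattice pinning potential. When the permitted curvature $N$ is large, we prove that the structure factor lies between two constant multiples of $N^2/k^4$, uniformly in the system size and the pinning strength, up to and including integer heights. The roughness exponent is therefore exactly 1, and no surface tension is generated. The result covers hard restrictions on the curvature, the Laplacian solid-on-solid model and the tensionless sine-Gordon model. It also covers the uniform restricted-curvature rule after an average over boundary conditions. A rough phase of this kind had been established only for Gaussian weights.

PACS number(s): 05.40.-a, 68.35.Ct, 68.35.Rh

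---

Whether a crystal face keeps a memory of its atomic layers at long wavelengths is the basic question of the theory of roughening [1]. For a surface held by tension the answer is well understood. The lattice pins the face at low temperature and becomes irrelevant above a Kosterlitz-Thouless (KT) transition [2]. Fröhlich and Spencer proved that the rough phase exists [3], and their method has been extended to a broad family of solid-on-solid interactions [4].

Much less is known when the surface is governed by curvature, as in models of molecular beam epitaxy. Kim and Das Sarma [5] introduced the restricted-curvature (RC) model, in which integer heights obey $|\Delta h|\le N$. Its linear continuum description has roughness exponent 1 in two dimensions. That description ignores the lattice, which might generate a tension at long distances. Chattopadhyay [6] studied this possibility by perturbative renormalization of a fourth-order sine-Gordon equation. The calculation gave a generated tension, a static KT transition and a crossover to Kardar-Parisi-Zhang growth, both transitions being placed at $T_R=4\gamma a^2/\pi$. Here we treat the equilibrium problem without perturbation theory and allow a true constraint on the curvature.

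Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$ with $L\ge3$, and let $\Delta h_x=\sum_{y\sim x}(h_y-h_x)$. Heights are measured in units of the layer spacing $a$ and taken modulo a common integer. Their distribution is

$$
P(dh)=\frac1Z\prod_{x}w\!\left(\frac{\Delta h_x}{N}\right)m(dh),\qquad m(dh)=\prod_x e^{\kappa\cos2\pi h_x}\,dh_x . \tag{1}
$$

The profile $w\ge0$ weights the curvature, $N$ sets its scale, and $\kappa\in[0,\infty]$ is the pinning strength. For $\kappa=\infty$, $m$ is counting measure on integer heights. We study the structure factor

$$
S(k)=E|\hat h(k)|^2,\qquad \hat h(k)=L^{-1}\sum_xh_xe^{-ik\cdot x},\qquad k\ne0, \tag{2}
$$

and write $\hat k^2=\sum_{i=1}^24\sin^2(k_i/2)$. A surface with tension has $S\sim k^{-2}$, and a tensionless one has $S\sim k^{-4}$.

Three special cases of (1) have been understood or examined before:

(i) $\kappa=0$. The curvatures are independent apart from having zero sum, and $S\propto\hat k^{-4}$.

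(ii) $w=e^{-u^2/2}$ and $0<\kappa<\infty$. This is the lattice form of the Hamiltonian of [6], with stiffness $\gamma$, pinning potential $V$, $N^2=T/\gamma a^2$ and $\kappa=V/T$. Simulations found a tensionless rough phase [7], whereas renormalization predicted a generated tension [6,8].

(iii) $w=e^{-u^2/2}$ and $\kappa=\infty$. This is Nelson's Laplacian roughening model [9], for which simulations also indicate $S\sim k^{-4}$ at high temperature [10]. Cipriani, Dan and Hazra [11] recently proved that its variance is of order $L^2$ at high temperature, with zero boundary conditions and asymptotically sharp constants.

Reference [11] is the closest earlier result. It rests on Gaussian inequalities and on the charge expansion and spin waves of [3]. The complex translations in that method need analytic weights, and a hard constraint is not analytic. We therefore ask whether the tensionless phase survives a real restriction of the curvature. We consider three classes.

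**(A)** $w=v*v\ge0$, where $v\ne0$ is real and even and $\int v^2e^{c|u|}du<\infty$ for some $c>0$. Every even, bounded, compactly supported $v\ge0$ gives a hard restriction. The simplest is $w=(1-|u|)_+$, which forbids $|\Delta h|\ge N$. The class also contains the Gaussian and the Laplacian solid-on-solid weight $e^{-|u|}$, for which $v\propto K_0(|u|)$.

**(B)** $w$ is positive and integrable, and $\log w$ is Lipschitz. No symmetry or convexity is assumed.

**(C)** The uniform rule of [5], with $w=\mathbf 1_{[-1,1]}$, integer heights and integer $N$, averaged over boundary conditions as follows. Two curvature fields in $\{-N,\dots,N\}^\Lambda$ lie in the same *sector* if they differ by $\Delta h$ for an integer field $h$ on $\Lambda$. Deposition and evaporation conserve the sector, which amounts to a twisted periodic boundary condition. Choose a sector with probability proportional to its size, and let $\xi$ be a fixed representative of it. Then choose $h$ uniformly subject to $|\xi+\Delta h|\le N$. Here $S(k)$ means the average of the variance of $\hat h(k)$ within a sector.

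**Theorem.** *In each class there are positive constants $N_0,c_1,c_2$, depending only on $w$, such that for all $N\ge N_0$, all $L$, all $k\ne0$ and, in (A) and (B), all $\kappa\in[0,\infty]$,*

$$
S(k)\ge c_1N^2/\hat k^4 . \tag{3}
$$

*In classes (A) and (C) we also have*

$$
S(k)\le c_2N^2/\hat k^4 . \tag{4}
$$

Several ingredients of the proof are borrowed. The isolation of charges scale by scale and the use of spin waves come from [3]. The use of affine functions to define neutrality, and of spin waves made affine near neutral charges, comes from [11], which builds on [12]. Opposite shifts are a classical device [13], applied to real-valued hard-core surfaces in [14]. Upper bounds from positive definiteness are known for gradient interactions [15]. The average in (C) is analogous to the reconstruction problem of [16]. The main new step replaces the charge expansion and complex translations by a sequence of real random displacements. The proof below is self-contained.

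Throughout, $u_x(h)=(\xi_x+\Delta h_x)/N$ is the scaled curvature, with $\xi=0$ in (A) and (B).

We start with the upper bound. In (C) the variables $Nu_x$ are independent and uniform on $\{-N,\dots,N\}$. Conditioning lowers the average variance, so $\hat k^4S(k)\le N(N+1)/3$.

In (A), $w$ is continuous and decays exponentially, and we normalize $w(0)=1$. For real functions on $\mathbb R^\Lambda$ that are square integrable against an exponentially growing weight, put

$$
[\Phi_1,\Phi_2]=\int m(dh)\int dy\;\Phi_1(y+u(h))\,\Phi_2(y).
$$

This form is symmetric and is unchanged when both functions are translated.

The form is also nonnegative. When $\Phi_1=\Phi_2$, the inner integral is a continuous, exponentially decaying, positive definite function of $u$. For $\kappa=\infty$ we sum it over a lattice, which gives a nonnegative number. For $\kappa<\infty$ we expand the density of $m$ in its Fourier series, whose coefficients are nonnegative. Integration over the mean height leaves only terms that are invariant under constant shifts. Each of these is a Fourier transform of a positive definite function on the space of mean-zero fields, and so is nonnegative.

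Take $\Phi(y)=\prod_xv(y_x)$, so that $[\Phi,\Phi]=Z$. The Cauchy-Schwarz inequality gives, for every $t\in\mathbb R^\Lambda$,

$$
\int m(dh)\prod_xw(u_x-t_x)=[\Phi(\cdot-t),\Phi]\le Z. \tag{5}
$$

Choose $u_0>0$ with $w\ge\frac12$ on $[-u_0,u_0]$. For a function $g$ on $\mathbb R$, set

$$
\|g\|_*=2\sum_{n\in\mathbb Z}\ \sup_{|u-2nu_0|\le u_0}|g(u)|.
$$

Then $|g|$ is bounded by a positive combination of translates of $w$ with total coefficient $\|g\|_*$. By (5), for every $X\subset\Lambda$,

$$
\int m(dh)\prod_{x\in X}|g(u_x)|\prod_{x\notin X}w(u_x)\le\|g\|_*^{|X|}Z. \tag{6}
$$

In particular, sites of small weight are sparse:

$$
P\big(w(u_x)<\delta\text{ for all }x\in X\big)\le\|w\mathbf 1_{w<\delta}\|_*^{|X|}, \tag{7}
$$

and the norm on the right tends to zero with $\delta$.

Now apply nonnegativity to $\sum_xf_xy_x\Phi(y)$, where $f$ is real. Since $v$ is even,

$$
\int(y+u)\,v(y+u)v(y)\,dy=\tfrac12uw(u)=-\int y\,v(y+u)v(y)\,dy .
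$$

Hence $[y_x\Phi,y_{x'}\Phi]=-\frac14Z\,E[u_xu_{x'}]$ for $x\ne x'$. In a diagonal term, $w$ is replaced at one site by the exponentially decaying function $w_2(u)=\int(y+u)\,y\,v(y+u)v(y)\,dy$. Bounding these terms by (6), we obtain

$$
E\Big(\sum_xf_xu_x\Big)^2\le\|u^2w+4w_2\|_*\sum_xf_x^2 . \tag{8}
$$

Taking $f=\cos k\cdot x$ and $f=\sin k\cdot x$ proves (4).

We turn to the lower bound. We shall add noise to $h$, one scale at a time, until its conditional distribution no longer feels the lattice. The resulting field fluctuates by an amount of order $N$ in each normalized curvature mode. The noise accounts for only an amount of order 1.

Distances are in the maximum norm, and $Q(z,r)$ is the square of radius $r$ about $z$. The letter $C$ denotes absolute constants. Fix a large absolute constant $R_0\ge10^{16}$ and put

$$
R_{j+1}=R_j^{3/2},\quad r_j=R_j^{5/4},\quad d_j=\frac{R_{j+1}}{20},\quad n_j=\left\lfloor\tfrac14\log_{10}R_j\right\rfloor, \tag{9}
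$$

with $d_{-1}=0$. Let $J\ge0$ be the first index with $d_J>L/10$. Define $\varepsilon$ by $2\varepsilon^{1/3}=p:=R_0^{-8}$. All later constants are chosen before $N_0$.

The first step separates a smooth background from sparse defects. We shall choose a function $\phi\ge0$, a function $b>0$ on $\{\phi>0\}$ and a constant $B$, none depending on $N$, with two properties. For $N$ large and $|y-y'|\le4/N$,

$$
\phi(y')\le w(y),\qquad \phi(y')\,b(y')^2\le B\,w(y). \tag{10}
$$

Whenever $\phi(y)>0$ and $b(y)t^2\le1$,

$$
\big|\log\phi(y+t)-\log\phi(y)-t(\log\phi)'(y)\big|\le b(y)t^2 . \tag{11}
$$

Let $H^0=h+U$, where the $U_x$ are independent and uniform on $(-\frac12,\frac12]$. Then $|u_x(H^0)-u_x(h)|\le4/N$. Given $h$ and $U$, declare each site *free*, independently, with probability $\phi(u_x(H^0))/w(u_x(h))$. The remaining sites form the set $D$ of *defects*. We also require

$$
P(X\subset D)\le\varepsilon^{|X|}\qquad\text{for all }X\subset\Lambda. \tag{12}
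$$

In class (A), use (7) to choose $\delta$ with $\|w\mathbf 1_{w<\delta}\|_*\le\varepsilon/2$. Take $\phi=\sigma^4$, where $\sigma\ge0$ is smooth and supported in the bounded set $\{w>\delta/2\}$. Since $w$ is continuous, we can arrange that $\phi\le(1-\varepsilon/4)w$ everywhere and $\phi\ge(1-\varepsilon/3)w$ on $\{w\ge\delta\}$. Then (11) holds with $b=K\sigma^{-2}$ for a large constant $K$. Uniform continuity gives (10) for large $N$, with $B=4K^2/\delta$. It also bounds the conditional probability of a defect by $\varepsilon/2+\mathbf 1\{w(u_x(h))<\delta\}$. Expanding the product over $X$ and using (7) gives (12).

In class (B), take $\phi=(1-\varepsilon/2)e^{\ell_w}$, where $\ell_w$ is a sufficiently fine mollification of $\log w$. Then $(\log\phi)''$ is bounded, so $b$ can be taken constant. For large $N$ we have $(1-\varepsilon)w(y)\le\phi(y')\le w(y)$, which gives (10) and (12).

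In class (C), take $\phi=\sigma^4$ and $b=K\sigma^{-2}$, where $\sigma$ is a smooth cutoff equal to 1 for $|y|\le1-\varepsilon/2$ and to 0 for $|y|\ge1-\varepsilon/4$. For large $N$, (10) holds with $B=K^2$, and a defect requires $|u_x(h)|>1-3\varepsilon/4$. Independence of the curvatures gives (12).

From now on the three classes are treated together. Write $b_x=b(u_x(H^0))$ at free sites. By (10),

$$
E\big[\mathbf 1_{x\text{ free}}\,b_x^2\,\big|\,h,\xi,U\big]\le B . \tag{13}
$$

We shall modify a real field $H$, initially $H^0$, and keep a growing *record* $\omega$. At the start, $\omega$ consists of $\xi$, the fractional parts $\theta_x$ of the $h_x$, and the set $D$. At every stage, the conditional law of $H$ given $\omega$ will have a Lebesgue density proportional to

$$
\prod_{x\in\mathcal F}\phi(u_x(H))\ \prod_iF_i(H), \tag{14}
$$

with the following properties.

* Each $F_i\ge0$ depends on $H$ only in a square, called its *patch*.
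* Each $F_i$ is designated *active* or *neutral*. An active factor is unchanged when an affine function with integer coefficients is added to $H$ on its patch. A neutral factor is unchanged by every real affine function.
* Every site outside $\mathcal F$ lies, with its four neighbours, in some patch.
* Every site of $\mathcal F$ was initially free and still has the curvature of $H^0$.

Initially $\mathcal F=\Lambda\setminus D$. Given $\theta$, the field $h$ is recovered from $H^0$ by rounding to $\theta_x+\mathbb Z$, and rounding commutes with integer shifts. Thus (14) holds, with an active factor $w(u_x(h))-\phi(u_x(H^0))$ on the patch $Q(x,1)$ for each defect $x$. The pinning strength has dropped out, because it affects only the distribution of $\theta$.

The active factors are removed in levels $j=0,\dots,J-1$. Level $j$ begins with a set $D_j$ of *centres*, at mutual distances greater than $R_j/2$, such that each active patch lies in $Q(z,R_j)$ for some $z\in D_j$. For $D_0$ we take a maximal subset of $D$ with this separation. All such choices follow a fixed rule.

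Call $z\in D_j$ *isolated* if no other centre lies within distance $d_j$. At each isolated centre we make up to $n_j$ *attempts*, with radii $\rho=R_j,10R_j,100R_j,\dots$, and stop at the first success. An attempt, defined below, merges the active factors in $Q(z,\rho)$ into one factor with patch $Q(z,10\rho)\subset Q(z,r_j)$. The new factor is neutral after a success and active after a failure. Attempts are made in a fixed order of level, centre and radius.

Let $I_j$ be the set of centres with a success, and call $Q(z,r_j)$, $z\in I_j$, an *island of level* $j$. Take for $D_{j+1}$ a maximal subset of $D_j\setminus I_j$ with mutual distances greater than $R_{j+1}/2$. Since $r_j\le R_{j+1}/2$, it has the required covering property.

The attempts use spin waves that are affine on all earlier islands. We construct these by the following deterministic *flattening*. Let $|\nabla^2f|$ be the largest absolute second forward difference of $f$. For $j\le J$ and any $f$ on $\Lambda$, there is a function $\tilde f$ such that:

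(a) $\tilde f$ is affine on every island of level less than $j$.

(b) $\tilde f(x)=f(x)$ whenever $f$ is affine on $Q(x,d_{j-1})$.

(c) $\Delta\tilde f=\Delta f$ outside a set of at most $CR_0^{-1/2}L^2$ sites.

(d) We have

$$
\sum_x|\nabla^2\tilde f(x)|^4\le2M_{j-1}(f),\qquad M_i(f):=\sum_x\ \sup_{Q(x,d_i)}|\nabla^2f|^4 . \tag{15}
$$

To prove this, treat the levels $i=j-1,\dots,0$ in descending order. At level $i$, replace the current function $f$ by

$$
f'=f-\sum_{z\in I_i}\chi_z\,(f-T_z).
$$

Here $T_z$ is the affine function agreeing with $f$ at $z$, $z+e_1$ and $z+e_2$. The cutoff $\chi_z$ equals 1 on $Q(z,2r_i)$ and 0 outside $Q(z,3r_i)$, and its first and second differences are $O(r_i^{-1})$ and $O(r_i^{-2})$. The points of $I_i$ are more than $d_i\ge12r_i$ apart, so these modifications do not overlap.

The function $f'$ is affine on each $Q(z,2r_i)$. If $f$ is affine on a square $Q(x,s)$, then $f'=f$ on $Q(x,s-6r_i)$. Properties (a) and (b) follow from $6\sum_{i'<i}r_{i'}\le r_i$ and $7r_{j-1}\le d_{j-1}$.

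Second differences change only in the squares $Q(z,4r_i)$. These cover a fraction at most $C(r_i/d_i)^2\le CR_i^{-1/2}$ of the torus, which gives (c). In each of them, Taylor's formula gives $|\nabla^2f'|\le C\sup_{Q(z,5r_i)}|\nabla^2f|$.

For (d), compare $M_{i-1}(f')$ with $M_i(f)$. Since $d_{i-1}\le r_i$, a term with $x$ farther than $5r_i$ from $I_i$ does not increase. The terms with $x\in Q(z,5r_i)$ contribute at most

$$
Cr_i^2\sup_{Q(z,6r_i)}|\nabla^2f|^4\le C\frac{r_i^2}{d_i^2}\sum_{x\in Q(z,d_i/2)}\ \sup_{Q(x,d_i)}|\nabla^2f|^4 .
$$

The squares $Q(z,d_i/2)$ are disjoint. Hence $M_{i-1}(f')\le(1+CR_i^{-1/2})M_i(f)$. For large $R_0$ the product of these factors is at most 2, which proves (d).

We can now define the attempt of radius $\rho$ at a centre $z$ of level $j$. Let $A_0=1$, $A_1=x_1-z_1$ and $A_2=x_2-z_2$. Multiply each $A_i$ by a smooth cutoff equal to 1 on $Q(z,2\rho)$ and to 0 outside $Q(z,8\rho)$. The products have second differences $O(1/\rho)$. Flatten them on the islands of level less than $j$, and call the results $f_0,f_1,f_2$.

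Since $d_{j-1}\le\rho/20$, each $f_i$ equals $A_i$ on $Q(z,\rho)$ and vanishes outside $Q(z,9\rho)$. By (15) and the Cauchy-Schwarz inequality,

$$
\sum_x|\Delta f_i|^4\le C\rho^{-2},\qquad\sum_x|\Delta f_i|^2\le C . \tag{16}
$$

The second bound does not grow with $\rho$. This is where the dimension two is essential.

Each $f_i$ is affine on every patch. Indeed, a patch lies either in an earlier island, or in $Q(z,\rho)$, or within $r_j$ of another centre, where $f_i$ vanishes. Therefore $\Delta f_i$ is supported in

$$
\mathcal E=\mathcal F\cap Q(z,9\rho+1).
$$

Write (14) as $FWG$. Here $F$ is the product of the active factors with patch in $Q(z,\rho)$, $W=\prod_{x\in\mathcal E}\phi(u_x)$, and $G$ contains everything else. For $s\in\mathbb R^3$ put $s\cdot f=\sum_is_if_i$. Adding $s\cdot f$ to $H$ leaves $G$ unchanged, while $F(H+s\cdot f)$ has period 1 in each $s_i$.

Draw $s$ uniformly from $\Gamma=[-\frac12,\frac12]^3$, independently of everything so far, and replace $H$ by $H'=H+s\cdot f$. Declare success with probability

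$$
\pi=\frac{W_-(H')}{W(H)}\le1,\qquad W_-(H')=\min_{s'\in\Gamma}W(H'-s'\cdot f). \tag{17}
$$

The shift $s$ is not recorded. Integrating it out, we find that the density of $H'$ on success is proportional to

$$
G(H')\;W_-(H')\int_\Gamma F(H'-s\cdot f)\,ds . \tag{18}
$$

The integral averages $F$ over all affine functions modulo those with integer coefficients. It is therefore invariant under every real affine function. So is $W_-$, which depends only on curvatures. Their product is a neutral factor with patch $Q(z,10\rho)$.

Call the attempt *heavy* if $\sum_{x\in\mathcal E}b_x^2>M\rho^2$, where $M=400B/\varepsilon$, and *light* otherwise. We record one of three outcomes: success, light failure or heavy failure. After either kind of failure, the density of $H'$ is $G(H')$ times an integral over $s$. The integrand is $F(H'-s\cdot f)$ multiplied by a function of $s$ and the curvatures in $\mathcal E$. This integral is an active factor with patch $Q(z,10\rho)$.

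In all three cases we remove $\mathcal E$ from $\mathcal F$, and the form (14) is restored with all its properties. In particular, the sets $\mathcal E$ of different attempts are disjoint.

We next show that failures are rare. Fix an integer $\ell\ge6e/\varepsilon$. For a light attempt and $|t|_\infty\le\ell$, the first bound in (16) gives

$$
\sum_{x\in\mathcal E}b_x\left(\frac{\Delta(t\cdot f)_x}{N}\right)^2\le\zeta:=\frac{C\sqrt M\,\ell^2}{N^2}.
$$

Take $N$ so large that $\zeta\le\varepsilon/2$. Then (11) applies at every site of $\mathcal E$, and there is a vector $g=g(H)\in\mathbb R^3$ with

$$
\left|\log\frac{W(H+t\cdot f)}{W(H)}-t\cdot g\right|\le\zeta\qquad\text{for }|t|_\infty\le\ell . \tag{19}
$$

The integer shifts $\pm\ell f_i$ preserve $FG$ and Lebesgue measure. Hence

$$
E\left[\frac{W(H\pm\ell f_i)}{W(H)}\,\Big|\,\omega\right]\le1 .
$$

Together with (19), this gives $E[\mathbf 1_{\rm light}\cosh\ell g_i\mid\omega]\le e$, and so $E[\mathbf 1_{\rm light}|g_i|\mid\omega]\le e/\ell$. For a light attempt, (17) and (19) give $1-\pi\le\sum_i|g_i|+\zeta$. Therefore

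$$
P(\text{light failure}\mid\omega)\le3e/\ell+\zeta\le\varepsilon . \tag{20}
$$

Outcomes are recorded. By successive conditioning, any prescribed list of $n$ attempts consists entirely of light failures with probability at most $\varepsilon^n$.

The same bound holds for heavy failures. Assign to each attempt in the list its square $Q(z,9\rho+1)$, with the squares of the earlier attempts in the list removed. These sets are deterministic and disjoint, and each has at most $400\rho^2$ sites. If all the listed attempts are made, each set contains the corresponding $\mathcal E$. Given $h$, $\xi$ and $U$, the sums of $\mathbf 1_{x\text{ free}}b_x^2$ over these sets are independent. By (13) and Markov's inequality, each exceeds $M\rho^2$ with probability at most $\varepsilon$.

Now fix a set $X$ and a list of $n$ attempts. There are $2^n$ ways to label their failures as light or heavy. For each labelling we have three upper bounds: (12), the bound for the light failures, and the bound for the heavy ones. Taking their geometric mean yields

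$$
P(X\subset D\text{ and all }n\text{ attempts are made and fail})\le2^n\varepsilon^{(|X|+n)/3}\le p^{|X|+n}. \tag{21}
$$

This estimate leads to a flow inequality for the density of active centres. We define a *certificate* of level $j$ at $z$, consisting of a set of sites and a list of attempts, by recursion. At level 0 it is the single site $z$. At level $j+1$ it is one of the following:

* a level-$j$ certificate at $z$, together with the $n_j$ attempts of level $j$ at $z$;
* the union of level-$j$ certificates at $z$ and at some $z'$ with $R_j/2<|z-z'|\le d_j$.

All sites and centres in a level-$j$ certificate lie within $\sum_{i<j}d_i\le R_j/10$ of $z$. The unions in the second case are therefore disjoint.

A centre survives a level only if it fails every attempt or is not isolated. Thus, if $z\in D_j$, there is a level-$j$ certificate at $z$ whose sites are all defects and whose attempts all fail. Let $q_j$ be the sum of $p^{|X|+n}$ over the level-$j$ certificates at $z$. By (21), $P(z\in D_j)\le q_j$, and

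$$
q_0=p,\qquad q_{j+1}\le p^{\,n_j}q_j+R_{j+1}^2\,q_j^2 . \tag{22}
$$

The first term describes the survival of an isolated centre, and the second the meeting of two centres.

Since $p\le10^{-40}$ and $n_j\ge\frac18\log_{10}R_j$, we have $p^{n_j}\le R_j^{-5}$. If $q_j\le R_j^{-8}$, then $q_{j+1}\le2R_j^{-13}\le R_{j+1}^{-8}$. So $q_j\le R_j^{-8}$ for all $j\le J$. As $L<R_{J+1}=R_J^{3/2}$,

$$
P(D_J\ne\emptyset)\le L^2R_J^{-8}\le\tfrac14 . \tag{23}
$$

When $D_J$ is empty, every factor $F_i$ in (14) is neutral.

We can now estimate a single Fourier mode. Let $\psi$ be the multiple of $\cos k\cdot x$ with $\sum_x(\Delta\psi)^2=1$. Then $|\nabla^2\psi|\le\sqrt2/L$. Put

$$
Y(H)=\sum_x\Delta\psi_x\,\Delta H_x-y_0 .
$$

Here $y_0=0$ in (A) and (B), while in (C) it is the mean of $\sum_x\Delta\psi_x\Delta h_x$ in the given sector. In all cases

$$
E\,Y(h)^2\le2\hat k^4S(k). \tag{24}
$$

Flatten $\psi$ on all islands. By (15), $\sum_x|\Delta\tilde\psi|^4\le CL^{-2}$. By (c) and the Cauchy-Schwarz inequality, $\sum_x|\Delta(\tilde\psi-\psi)|^2\le CR_0^{-1/4}\le\frac14$. Hence $\sum_x\Delta\psi\,\Delta\tilde\psi\ge\frac12$.

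Let $H$ now be the final field, and let $\varrho$ be its conditional density given the final record. Let $\mathcal G$ be the event that $D_J=\emptyset$ and $\sum_{x\in\mathcal F}b_x^2\le4BL^2$. By (13) and (23), $P(\mathcal G)\ge\frac12$.

Put $t=c_0N$, where $c_0>0$ depends only on $B$ and is small enough that, on $\mathcal G$,

$$
\sum_{x\in\mathcal F}b_x\,(t\Delta\tilde\psi_x/N)^2\le C\sqrt B\,c_0^2\le\log2 .
$$

On $\mathcal G$, the shifts $\pm t\tilde\psi$ change none of the factors $F_i$. The linear terms in (11) cancel between the two signs, so

$$
\varrho(H+t\tilde\psi)+\varrho(H-t\tilde\psi)\ge2\sqrt{\varrho(H+t\tilde\psi)\,\varrho(H-t\tilde\psi)}\ge\varrho(H). \tag{25}
$$

The two shifts carry $\{|Y|<t/4\}$ into disjoint subsets of $\{|Y|\ge t/4\}$. Integrating (25) and averaging over the record gives

$$
P(\mathcal G,\ |Y(H)|<t/4)\le P(|Y(H)|\ge t/4).
$$

Since $P(\mathcal G)\ge\frac12$, the right side is at least $\frac14$. Therefore

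$$
E\,Y(H)^2\ge c_0^2N^2/64 . \tag{26}
$$

It remains to subtract the noise. Labelling the attempts by $\alpha$, we have

$$
Y(H)-Y(h)=\sum_x\Delta\psi_x\,\Delta U_x+\sum_\alpha\sum_{i=0}^2s_{\alpha,i}\sum_x\Delta\psi_x\,\Delta f_{\alpha,i}(x).
$$

The first term has variance at most $64/12$. Each $s_{\alpha,i}$ has mean zero given everything that precedes it, so all the terms are orthogonal. By (16), the square of the coefficient of $s_{\alpha,i}$ is at most $C\sum_{x\in\mathcal E_\alpha}(\Delta\psi_x)^2$. The sets $\mathcal E_\alpha$ are disjoint, and so

$$
E\,[Y(H)-Y(h)]^2\le C , \tag{27}
$$

however many levels there are. Equations (26) and (27) give $(E\,Y(h)^2)^{1/2}\ge c_0N/8-C$. For large $N$, (24) now yields (3), and the theorem is proved. ∎

The usual measures of roughness follow by summing over $k$. In class (A), for $N\ge N_0$ and $1\le|x|\le L/2$,

$$
E(h_0-\bar h)^2\asymp N^2L^2,\qquad E(h_x-h_0)^2\asymp N^2|x|^2\log\frac{L}{|x|}, \tag{28}
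$$

where $\bar h$ is the mean height and the constants depend only on $w$. For $w=(1-|u|)_+$ with integer heights, the surface is exactly flat when $N\le1$. Relaxing the curvature restriction therefore takes it from a flat state to one with roughness exponent 1.

There is also a dynamical consequence in class (A). Consider a stationary reversible dynamics for which the Dirichlet form of $\hat h(k)$ is at most a constant $\mu$. This includes single-site deposition and evaporation with bounded rates. It also includes the lattice version of the Langevin equation of [6] without its driving force and squared-curvature term. The autocorrelation is a mixture of decaying exponentials whose mean rate is at most $\mu/S(k)$. Jensen's inequality and (3) give

$$
E\big[\hat h_t(k)\,\overline{\hat h_0(k)}\big]\ge S(k)\exp\left(-\frac{\mu\,\hat k^4\,t}{c_1N^2}\right). \tag{29}
$$

The dynamic exponent is thus at least 4, which excludes the $k^2$ relaxation that a generated tension would produce.

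In conclusion, a two-dimensional crystalline surface with a sufficiently loose curvature restriction is tensionless and has roughness exponent exactly 1, for every profile in class (A) and every pinning strength. For the Hamiltonian of [6] this holds whenever $T\ge N_0^2\gamma a^2$, so a phase with generated tension cannot extend to high temperature. Our threshold $N_0$ is very large, and we make no claim about the location or nature of the transition, or about the driven surface. For the uniform rule of [5] we have proved the result after averaging over sectors. In the single untwisted sector it remains open, and the only missing input for the lower bound there is the sparseness estimate (12).

---

[1] W. K. Burton, N. Cabrera and F. C. Frank, Philos. Trans. R. Soc. A **243**, 299 (1951).

[2] S. T. Chui and J. D. Weeks, Phys. Rev. B **14**, 4978 (1976).

[3] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

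[4] S. Ott and F. Schweiger, arXiv:2505.16804 (2025).

[5] J. M. Kim and S. Das Sarma, Phys. Rev. E **48**, 2599 (1993).

[6] A. K. Chattopadhyay, "Non-equilibrium growth in a restricted-curvature model", arXiv preprint (January 2000).

[7] E. Moro, R. Cuerno and A. Sánchez, Phys. Rev. Lett. **78**, 4982 (1997).

[8] R. Cuerno and E. Moro, Phys. Rev. E **65**, 016110 (2001).

[9] D. R. Nelson, Phys. Rev. B **26**, 269 (1982).

[10] J. J. Ruiz-Lorenzo *et al.*, arXiv:cond-mat/0601514 (2006).

[11] A. Cipriani, B. Dan and R. S. Hazra, "Localisation and delocalisation of the integer-valued membrane model", arXiv:2610.41925 (2026).

[12] F. Schweiger, "Pinning for the critical and supercritical membrane model", Probab. Math. Phys. **2**, 745 (2021).

[13] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[14] P. Miłoś and R. Peled, Commun. Math. Phys. **340**, 1 (2015).

[15] D. van Engelenburg and M. Lis, arXiv:2303.08596 (2023).

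[16] C. Garban and A. Sepúlveda, "Statistical reconstruction of the GFF and KT transition", J. Eur. Math. Soc. **26**, 639 (2024).
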